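\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}
\usepackage[a4paper,total={6in,8.6in}]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{definition*}{Definition}
\newtheorem*{corollary*}{Corollary}
\newcommand{\df}{\operatorname{def}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Bipartite Perfect Matching Is Harder Than Its Dual Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the deterministic $OR$-query complexity of bipartite perfect matching: it is $\Theta(n\log^2 n)$. The new part is the lower bound, which shows that the cutting-plane algorithm is optimal and that the $\Omega(n\log n)$ bound given by the dual polynomial is not. We also prove that $\Omega(n\log^2 n)$ bits of deterministic communication are needed when every left vertex is a player, although the logarithm of the rank of this problem is $O(n\log n)$. Both proofs use an adversary that repeatedly splits the graph in a way that makes the edges found so far useless.
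\end{abstract}

\section{Introduction}

A matching algorithm can be charged for what it learns about the graph instead of for the time it spends. Two standard ways of doing so are to count queries of the form ``does this set of pairs contain an edge?'', and to count the bits exchanged by players who hold parts of the graph. This paper studies the following function under both measures.

\begin{leftbar}
\begin{definition*}
$BPM_n$ takes a bipartite graph with $n$ vertices on each side, and equals $1$ exactly when the graph has a perfect matching. $D^{OR}(BPM_n)$ is the least depth of a decision tree for $BPM_n$ whose nodes ask whether a given set of pairs contains an edge.
\end{definition*}
\end{leftbar}

Beniamini and Nisan \cite{BN} proved that the dual polynomial of $BPM_n$ has $2^{\Theta(n\log n)}$ monomials. They deduced that $D^{OR}(BPM_n)=\Omega(n\log n)$, and that the communication matrix has rank $2^{O(n\log n)}$. They singled out $OR$ trees because, by work of Nisan \cite{Nis}, these capture a wide class of combinatorial matching algorithms. Blikstad, van den Brand, Efron, Mukhopadhyay and Nanongkai \cite{BBEMN} then gave a cutting-plane algorithm that finds $O(n\log n)$ edges, each by a binary search, for a total of $O(n\log^2 n)$ queries. This left open whether the size of the dual polynomial gives the true complexity. Our first result is that it does not.

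\begin{framed}
\begin{maintheorem}[The $OR$-Query Complexity of Bipartite Perfect Matching]\label{thm:or}
\[D^{OR}(BPM_n)=\Theta(n\log^2 n).\]
\end{maintheorem}
\end{framed}

The two logarithms have different origins. To see the first, suppose that the algorithm asks only about single pairs, in a graph with $s$ vertices on each side. An adversary may answer ``edge'' to the first $s/2$ questions. It then splits each side into two halves, with the left endpoints of all these edges in the second half and their right endpoints in the first. Finally it announces that the first left half has no edges to the second right half. None of the revealed edges can now lie in a perfect matching, and two untouched instances of size $s/2$ remain. Over $\log n$ levels this forces order $n\log n$ edges to be found.

The second logarithm is the price of locating each edge, and it is the harder one to charge. A query may span many subinstances, and an algorithm may keep many binary searches half finished. We handle this with a single entropy potential, together with a step that settles all unfinished searches in a subinstance by giving up a few of its vertices.

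The second part of the paper concerns communication. In the model of Dobzinski, Nisan and Oren \cite{DNO}, each left vertex is a player who knows its own neighbours, and the players write on a common blackboard. Their auction protocol uses $\tilde O(n^{3/2})$ bits. To our knowledge, no lower bound above order $n\log n$ was known.

\begin{framed}
\begin{maintheorem}[Communication with One Player per Vertex]\label{thm:cc}
Every deterministic blackboard protocol for $BPM_n$ in which each left vertex is a player writes $\Omega(n\log^2 n)$ bits on some input.
\end{maintheorem}
\end{framed}

Here a player may send any function of its neighbourhood, so Theorem \ref{thm:cc} does not follow from Theorem \ref{thm:or}. Conversely, one $OR$ query may involve all the players. The bound also cannot be obtained from rank.

\begin{leftbar}
\begin{corollary*}
In this model, the communication complexity of $BPM_n$ exceeds the logarithm of its real tensor rank by a factor $\Omega(\log n)$. Moreover, deterministic algorithms for $BPM_n$ need $\Omega(n\log n)$ demand queries.
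\end{corollary*}
\end{leftbar}

Both lower bounds already hold for approximation. For $n$ a large power of two and $n^{-0.001}\le\varepsilon\le 1/32$, telling a maximum matching of size at least $(1-\varepsilon)n$ from one of size at most $(1-2\varepsilon)n$ costs $\Omega(n\log n\log(1/\varepsilon))$ in both models. For $OR$ trees this is tight as well.

Several ingredients come from earlier work. The upper bound in Theorem \ref{thm:or} is the algorithm of \cite{BBEMN}, which we include for completeness. Keeping a large set of inputs, and regaining entropy by fixing part of the input, is the method of Raz and McKenzie \cite{RM}. We use it in the density-restoring form of \cite{GLMWZ,GPW}. Finding members of a spread family inside a random set is the theme of \cite{ALWZ,FKNP}, and was brought to communication lower bounds in \cite{LMMPZ}. Our moment calculation is in the spirit of the planting argument of \cite{MNSZ}. Other adversaries for $OR$ queries appear in \cite{ACK}, and a recursive hidden partition gives the $\Omega(n\log n)$ bound for submodular minimization in \cite{CGJS}. Recent work on matching in these models treats general graphs \cite{CJSY} and few rounds of demand queries \cite{MMS}.

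Our results are for deterministic algorithms, and they do not settle the case of \emph{two} players. There the complexity remains between $n\log n$ \cite{HMT} and $n\log^2 n$ \cite{BBEMN}. Subsection \ref{sec:two} explains the obstacle.

\section{Preliminaries and Notation}

\subsection{Graphs and the Gap Problem}

Logarithms are in base $2$. We call left vertices \textbf{rows} and right vertices \textbf{columns}. A \textbf{pair} consists of a row and a column. For a graph $G$ with $n$ rows and $n$ columns, the \textbf{deficiency} $\df(G)$ is the number of rows missed by a maximum matching. Every set $S$ of rows satisfies $\df(G)\ge |S|-|N_G(S)|$.

\begin{definition}
An algorithm solves $GAP_{n,t}$ if it outputs $1$ whenever $\df(G)\le t$, and outputs $0$ whenever $\df(G)\ge 2t$.
\end{definition}

\subsection{Decision Trees and Protocols}

An \textbf{$OR$ query} is a set $Q$ of pairs. Its answer is $1$ if $Q$ contains an edge, and $0$ otherwise. A \textbf{protocol} is a binary tree in which every internal node names a row $u$ and a Boolean function of $N_G(u)$, whose value selects the next node. The leaves carry the outputs. In both models the cost is the depth of the tree.

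\begin{lemma}\label{lem:pad}
Let $n+t\le m$. In either model, an algorithm for $BPM_m$ gives an algorithm for $GAP_{n,t}$ of no greater cost.
\end{lemma}
\begin{proof}
Add $t$ rows and $t$ columns to $G$, and make every pair with a new endpoint an edge. Then add $m-n-t$ isolated edges. The resulting graph has a perfect matching if and only if $\df(G)\le t$. All the added pairs have known values, so each query or bit can be simulated by at most one query or bit about $G$.
\end{proof}

\subsection{Staircases}

In both lower bounds, $n$ is a sufficiently large power of two and
\begin{equation}\label{eq:range}
n^{0.999}\le t\le n/32,\qquad \delta=n^{-1/100}.
\end{equation}
Let $L$ be the number of integers $j\ge0$ with $n/2^j\ge16t$. Then
\[\tfrac15\log(n/t)\le L\le 0.001\log n.\]

\begin{definition}
A \textbf{staircase} is an ordered partition of the vertices into \textbf{blocks}, together with a set $D$ of \textbf{discarded} vertices. Discarded vertices remain in their blocks. A pair $(u,v)$ is \textbf{internal}, \textbf{forward} or \textbf{backward} according as the block of the column $v$ is equal to, later than, or earlier than the block of the row $u$. A graph \textbf{respects} the staircase if each of its forward edges has an endpoint in $D$.
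\end{definition}

Our adversaries start with one block and $D=\emptyset$. Each block $B$ will have the same number $s(B)$ of rows and of columns, called its \textbf{size}. A block is \textbf{active} if $s(B)\ge16t$. Only active blocks are split, as follows.

\begin{definition}
Let $B$ be an active block of size $s$, and let $F$ be a set of at most $s/10$ internal pairs of $B$. A \textbf{split of $B$ along $F$} replaces $B$ by two consecutive blocks $B',B''$ of size $s/2$, such that the columns touched by $F$ lie in $B'$ and the rows touched by $F$ lie in $B''$. A \textbf{lopsided split} is the same, except that $B'$ receives $s/2$ rows and only $s/4$ columns.
\end{definition}

Both kinds of split exist, and both make every pair of $F$ backward. A lopsided split is used only once, at the very end. A split of a block of size $s$ will discard at most $4\delta s$ vertices. The blocks that can be split form $L$ levels of total size $n$ each, which gives the following.

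\begin{fact}\label{fact:levels}
At all times $|D|\le4\delta nL\le t/2$. Before a lopsided split, all blocks have size at least $8t$. If no active block remains, then the sizes of the blocks that were split add up to $nL$.
\end{fact}

\begin{lemma}\label{lem:hall}
If $G$ respects the staircase obtained by a lopsided split, then $\df(G)\ge2t$.
\end{lemma}
\begin{proof}
Let $S$ be the set of undiscarded rows in $B'$ and in the earlier blocks. Every neighbour of $S$ is discarded or lies in one of these blocks. Together these blocks have $s/4$ more rows than columns. Hence $|S|-|N_G(S)|\ge s/4-|D|\ge 2t$.
\end{proof}

\section{The $OR$-Query Complexity of Bipartite Perfect Matching}

This section proves Theorem \ref{thm:or}. We first recall the upper bound. We then describe an adversary whose potential rises by at most $2$ per query, and falls by $\Omega(s\log n)$ whenever a block of size $s$ is split. The algorithm cannot stop while an active block remains, and the lower bound follows.

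\subsection{The Upper Bound}

\begin{proposition}[following \cite{BBEMN}]\label{prop:upper}
Let $0\le a<b\le n$ and $\gamma=b-a$. An $OR$ tree of depth $O(n\log n\log(8n/\gamma))$ distinguishes $\df(G)\le a$ from $\df(G)\ge b$.
\end{proposition}
\begin{proof}
Let $H$ be the set of edges found so far. If $\df(H)<b$, report the first case. Otherwise, consider
\[K_H=\Big\{y\in[0,2]^{2n}:\ \sum_v y_v\le n-\tfrac{a+b}{2},\quad y_u+y_v\ge1\text{ for all }(u,v)\in H\Big\}.\]
By K\H{o}nig's theorem, $H$ has a vertex cover of size at most $n-b$. Adding any vector in $[0,\gamma/4n]^{2n}$ to its indicator gives a point of $K_H$. So $K_H$ has volume at least $(\gamma/4n)^{2n}$.

Let $y$ be the centroid of $K_H$, and query the set of pairs with $y_u+y_v<1$. If the answer is $0$, then $y$ is a fractional vertex cover of $G$, so $\df(G)>a$ and we report the second case. Otherwise, find an edge in this set by binary search and add it to $H$. Gr\"unbaum's theorem \cite{Gru} states that a half-space containing the centroid of a convex body contains at least a $1/e$ fraction of its volume. Thus each new edge shrinks the volume by a constant factor. There are $O(n\log(8n/\gamma))$ rounds, each with $O(\log n)$ queries.
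\end{proof}

\subsection{The State of the Adversary}

Assume \eqref{eq:range}, and consider an $OR$ tree of depth
\[T<\frac{nL\log n}{800}.\]
In particular $T\le n\log^2n$. Set $p=n^{-1/10}$ and $h=n^{1/25}$.

The adversary keeps a staircase, and labels each pair as \textbf{granted}, \textbf{refused} or \textbf{open}. Only open pairs ever change their label. It also keeps a list of \textbf{promises}, which are sets of open pairs, with at most one promise per query. Finally, it keeps a nonempty family $X$ of sets of open pairs.

For an active block $B$, let $O_B$ be the set of its open internal pairs, and put
\[U_B=\bigcup\big\{P\cap O_B:\ P\text{ is a promise and }|P\cap O_B|<h\big\}.\]
One may think of $U_B$ as the pairs on which the algorithm's searches have closed in. We maintain four invariants.

\begin{enumerate}
\item[(A1)] Every open pair is internal to an active block. Every granted pair is backward, or has an endpoint in $D$, or is internal to an inactive block.
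\item[(A2)] Every query answered $0$ consists of refused pairs. Every query answered $1$ contains a granted pair or a promise.
\item[(A3)] Every member of $X$ meets every promise.
\item[(A4)] $|G\cap U_B|\le s(B)/10$ for every $G\in X$ and every active block $B$.
\end{enumerate}

Let $\mu$ be the distribution of a random set that contains each currently open pair independently with probability $p$. The \textbf{potential} is
\[\Delta=-\log\mu(X)\ge0.\]
Initially all pairs are open, there are no promises, and $X$ contains all sets. So the invariants hold and $\Delta=0$.

\subsection{Splitting a Block}

\begin{lemma}\label{lem:clean}
Let $B$ be an active block of size $s$, and let $H\subseteq O_B$. Suppose that $Y$ is a nonempty family of sets of open pairs outside $O_B$, with $G\cup H\in X$ for all $G\in Y$. Then the adversary can split $B$, discarding at most $4\delta s$ vertices and preserving (A1)--(A4), so that the new potential is $-\log\mu_{\mathrm{out}}(Y)$. Here $\mu_{\mathrm{out}}$ is the marginal of $\mu$ outside $O_B$.

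It can instead make a lopsided split. In that case the graph of all unrefused pairs respects the resulting staircase and agrees with all the answers given.
\end{lemma}
\begin{proof}
Call a promise $P$ \emph{large} if $|P\cap O_B|\ge h$. The pairs of a large promise touch at least $\sqrt h=n^{1/50}$ vertices of $B$. Pick each vertex of $B$ independently with probability $\delta$. A given large promise has no pair in $O_B$ with a picked endpoint with probability at most $\exp(-n^{1/100})$, and there are at most $T$ promises. With probability at least $1/2$, at most $4\delta s$ vertices are picked. Hence there is a set $Z$ of at most $4\delta s$ vertices that touches $P\cap O_B$ for every large promise $P$.

Discard $Z$, and grant all pairs of $O_B$ with an endpoint in $Z$. By (A4), the set $F=H\cap U_B$ has at most $s/10$ pairs. Split $B$ along $F$. Among the pairs of $O_B$ that are still open, grant those that became backward and refuse those that became forward. If $B'$ and $B''$ are inactive, grant their open pairs too. This preserves (A1).

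Every large promise now contains a granted pair. So does every other promise that meets $H$, since it meets $H$ inside $F$. Delete all these promises, and replace each remaining promise $P$ by $P\setminus O_B$. This preserves (A2). The remaining promises were disjoint from $H$, so by (A3) every member of $Y$ meets them.

Let the new $X$ consist of all unions of a member of $Y$ with an arbitrary set of open pairs of $B'$ and $B''$. Then (A3) holds, and the new measure of $X$ is $\mu_{\mathrm{out}}(Y)$. No promise has a pair in $B'$ or $B''$, so $U_{B'}=U_{B''}=\emptyset$. For the other blocks, the sets $U$ can only shrink. So (A4) holds.

For a lopsided split, perform the same steps, leaving open the open internal pairs of $B'$ and $B''$. Every forward pair with no endpoint in $D$ is refused. Every query answered $1$ contains a granted pair or a nonempty set of open pairs, and every query answered $0$ consists of refused pairs.
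\end{proof}

\subsection{Answering a Query}

A single answer may enlarge the sets $U_B$ a great deal. The adversary therefore looks one step ahead. If an answer would overload a block, it splits that block \emph{before} answering, and the threatened overload pays for the split.

\begin{lemma}\label{lem:step}
Given a query $Q$, the adversary can do one of the following while preserving (A1)--(A4).
\begin{enumerate}
\item Answer $Q$. The potential increases by at most $2-pr$, where $r$ is the number of pairs newly refused by this answer.
\item Split an active block $B$, without answering $Q$. The potential decreases by at least $\frac{1}{400}s(B)\log n$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Q$ contains a granted pair, answer $1$ and change nothing. Otherwise, let $Q^\circ$ be the set of open pairs of $Q$. Let $X_0$ consist of the members of $X$ that avoid $Q^\circ$, and let $X_1=X\setminus X_0$. Choose $b$ with $\mu(X_b)\ge\mu(X)/2$.

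Consider the following tentative update. If $b=1$, add the promise $Q^\circ$. If $b=0$, refuse the pairs of $Q^\circ$ and remove them from all promises. In both cases every member of $X_b$ meets every updated promise. Let $U'_B$ be the sets defined from the updated promises, and let
\[X'=\{G\in X_b:\ |G\cap U'_B|\le s(B)/10\text{ for every active }B\}.\]

Suppose that $\mu(X')\ge\mu(X_b)/2$. Then answer $b$, carry out the update, and replace $X$ by $X'$. The invariants hold, and $\mu(X')\ge\mu(X)/4$. If $b=0$, then removing $Q^\circ$ from the open pairs multiplies the measure of $X'$ by $(1-p)^{-|Q^\circ|}\ge 2^{p|Q^\circ|}$. This is the first outcome.

Otherwise, do not carry out the update. There are at most $n$ blocks, so some active block $B$, of size $s$, satisfies
\begin{equation}\label{eq:many}
\mu\big(\{G\in X:\ |G\cap U'_B|>s/10\}\big)\ge\frac{\mu(X)}{4n}.
\end{equation}
Call $H\subseteq O_B$ \emph{crowded} if $|H\cap U'_B|>s/10$. We have $p|U'_B|\le phT\le n^{0.94}\log^2n$, whereas $s\ge n^{0.999}$. With $j=\lceil s/10\rceil$, the probability under $\mu$ that the part inside $O_B$ is crowded is at most
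\[\binom{|U'_B|}{j}p^j\le\Big(\frac{e\,p|U'_B|}{j}\Big)^j\le n^{-j/20}\le n^{-s/200}.\]
The part inside $O_B$ is independent of the part outside. Averaging \eqref{eq:many} over the crowded sets, we find a set $H$ for which the family $Y$ of outside parts $G$ with $G\cup H\in X$ satisfies
\[\mu_{\mathrm{out}}(Y)\ge\frac{\mu(X)}{4n}\cdot n^{s/200}.\]
Apply Lemma \ref{lem:clean} to $B$, $H$ and $Y$. That lemma uses the old set $U_B$, for which (A4) is valid. The potential falls by at least $\frac{s}{200}\log n-\log(4n)\ge\frac{s}{400}\log n$.
\end{proof}

\subsection{Completing the Proof of Theorem 1}

\begin{proposition}\label{prop:or}
Under \eqref{eq:range}, every $OR$ tree solving $GAP_{n,t}$ has depth at least $nL\log n/800$.
\end{proposition}
\begin{proof}
Suppose that the depth $T$ is smaller. For each query, apply Lemma \ref{lem:step} repeatedly until the query is answered. Only finitely many splits are possible, so a leaf is reached. Let $r$ be the total number of pairs refused by answers, and let $\sigma$ be the total size of the blocks that were split. Then
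\[0\le\Delta\le 2T-pr-\frac{\sigma\log n}{400}.\]
It follows that $\sigma<nL$ and $r\le 2T/p\le 2n^{1.1}\log^2n$. We exhibit two inputs that reach this leaf.

Let $G_1$ be the graph of all unrefused pairs. By (A2) and (A3), it agrees with all the answers. A split refuses only pairs that it makes forward, so the blocks contain at most $r$ refused internal pairs in total. The $s^2$ internal pairs of a block of size $s$ can be partitioned into $s$ perfect matchings. If $r_B$ of these pairs are refused, then one of the matchings has at most $r_B/s$ refused pairs. Therefore $\df(G_1)\le r/(8t)\le t$.

Since $\sigma<nL$, Fact \ref{fact:levels} gives an active block $B$. Take any $G\in X$, and apply the lopsided case of Lemma \ref{lem:clean} with $H=G\cap O_B$ and $Y=\{G\setminus O_B\}$. We obtain a graph $G_0$ that agrees with all the answers. By Lemma \ref{lem:hall}, $\df(G_0)\ge2t$. The leaf errs on $G_0$ or on $G_1$.
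\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:or}]
The upper bound is Proposition \ref{prop:upper} with $a=0$ and $b=1$. For the lower bound on $BPM_m$, choose a power of two $n$ with $m/4<n\le m/2$, and let $t=\lceil n^{0.999}\rceil$. Then $L=\Omega(\log m)$. Apply Lemma \ref{lem:pad} and Proposition \ref{prop:or}.
\end{proof}

\subsection{Corollaries of Theorem 1}

Taking $a=t$ and $b=2t$ in Proposition \ref{prop:upper} shows that every additional bit of accuracy has the same price.

\begin{corollary}
Under \eqref{eq:range}, the $OR$-query complexity of $GAP_{n,t}$ is $\Theta(n\log n\log(n/t))$.
\end{corollary}

Let $BPM_n^\star(x)=1-BPM_n(\one-x)$ be the dual function. By \cite{BN}, its multilinear polynomial has at least $(n!)^2$ and fewer than $(n+2)^{2n+2}$ monomials.

\begin{corollary}
$D^{OR}(BPM_n)$ is $\Theta(\log n)$ times the logarithm of the number of monomials of $BPM_n^\star$.
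\end{corollary}

\section{Communication with One Player per Vertex}

We now prove Theorem \ref{thm:cc}. The previous adversary satisfied its promises by adding edges. That is no longer possible, because a player's bits need not be monotone. Instead, when a block is split, the rows of $B'$ will move all their edges into $B''$ onto a small random set of discarded columns. The main lemma shows that this can be done at almost no cost in entropy, and without exposing any further edge.

Throughout the section we assume \eqref{eq:range} and set $d=\lceil n^{1/10}\rceil$. Every row will have exactly $d$ neighbours.

\subsection{Spread Families}

Let $w$ assign a nonnegative weight to each column. For a set $S$ of columns and a family $X$ of such sets, write
\[w(S)=\prod_{v\in S}w(v),\qquad w(X)=\sum_{S\in X}w(S).\]
In this section, a \textbf{family} is a nonempty collection of sets of positive weight, all of the same size $f\le d$. It carries the distribution $\pi$ that picks $S$ with probability $w(S)/w(X)$. We abbreviate $\Pr_{S\sim\pi}[F\subseteq S]$ to $\pi[F]$.

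\begin{definition}
The family $X$ is \textbf{$q$-spread} if $\pi[F]\le q^{|F|}w(F)$ for every set $F$ of columns. Its \textbf{potential} is
\[\Delta(X,w)=\log\frac{n^f}{f!}-\log w(X).\]
\end{definition}

If the columns occurring in members of $X$ have weights summing to at most $W$, then $w(X)\le W^f/f!$. Hence
\begin{equation}\label{eq:support}
\Delta(X,w)\ge f\log(n/W).
\end{equation}

The next lemma is the usual density-restoring step \cite{GLMWZ,GPW}.

\begin{lemma}\label{lem:restore}
Let $q\ge n^{-1/2}$. For every family $X$ there is a set $F$, possibly empty, such that $X_F=\{S\setminus F:\ F\subseteq S\in X\}$ is a $q$-spread family and
\[\Delta(X_F,w)\le\Delta(X,w)-\tfrac13|F|\log n.\]
\end{lemma}
\begin{proof}
Take an inclusion-maximal $F$ with $\pi[F]\ge q^{|F|}w(F)>0$. The empty set has this property, so such an $F$ exists. By maximality, $\pi[F\cup J]/\pi[F]\le q^{|J|}w(J)$ for every $J$ disjoint from $F$. Thus $X_F$ is $q$-spread.

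Moreover, $w(X_F)=w(X)\pi[F]/w(F)\ge q^{|F|}w(X)$. Replacing $f$ by $f-|F|$ multiplies $n^f/f!$ by at most $(d/n)^{|F|}$. So the potential falls by at least $|F|\log(qn/d)\ge\frac13|F|\log n$.
\end{proof}

\begin{lemma}[Thinning]\label{lem:thin}
Let $X$ be $q$-spread with respect to $w$, where $q\le n^{-0.497}$. Let $C$ be a set of columns of weight $1$, and let $Z$ contain each column of $C$ independently with probability $\delta$. Define
\[w'(v)=\begin{cases}1/\delta&v\in Z,\\0&v\in C\setminus Z,\\w(v)&v\notin C.\end{cases}\]
With probability at least $1-n^{-1/4}$, there is a family $X'\subseteq X$ that is $8q$-spread with respect to $w'$ and satisfies $w'(X')\ge w(X)/2$.
\end{lemma}
\begin{proof}
For $S\in X$ let $\rho(S)=\delta^{-|S\cap C|}\,\one\{S\cap C\subseteq Z\}$. Then $w'(S)=\rho(S)w(S)$ and $\E_Z\,\rho(S)=1$. For a set $F$ of columns, put
\[Y_F=\E_{S\sim\pi}\big[\one\{F\subseteq S\}\rho(S)\big],\qquad \tau(F)=\delta^{-|F\cap C|}q^{|F|}w(F).\]

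\emph{An overlap estimate.} Let $F\subseteq M$ be sets of columns with $|M|\le d\log n$. Whenever $F\subseteq S$,
\[\delta^{-|S\cap M\cap C|}\le\delta^{-|F\cap C|}\sum_{J\subseteq (M\cap C)\setminus F}\delta^{-|J|}\,\one\{J\subseteq S\}.\]
Take expectations, and use spreadness together with $w=1$ on $C$. This gives
\begin{equation}\label{eq:overlap}
\E_{S\sim\pi}\big[\one\{F\subseteq S\}\,\delta^{-|S\cap M\cap C|}\big]\le\tau(F)(1+q/\delta)^{|M|}\le\tau(F)\,(1+n^{-1/3}).
\end{equation}

\emph{Most of the weight survives.} We have $\E_Z Y_\emptyset=1$. For independent $S,S'\sim\pi$, inequality \eqref{eq:overlap} with $F=\emptyset$ and $M=S'$ gives
\[\E_Z Y_\emptyset^2=\E_{S,S'}\,\delta^{-|S\cap S'\cap C|}\le1+n^{-1/3}.\]
By Chebyshev's inequality, $Y_\emptyset\ge3/4$ except with probability $16n^{-1/3}$.

\emph{Little weight is badly spread.} Call a nonempty set $F$ \emph{heavy} if $Y_F>4^{|F|}\tau(F)$, and let
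\[R=\E_{S\sim\pi}\big[\rho(S)\,\one\{S\text{ contains a heavy set}\}\big].\]
By the definition of $\rho$,
\begin{equation}\label{eq:plant}
\E_Z R=\E_{S\sim\pi}\ \Pr_Z\big[S\text{ contains a heavy set}\ \big|\ S\cap C\subseteq Z\big].
\end{equation}
Fix $S\in X$ and a nonempty $F\subseteq S$. Let $k=\log n$, let $S_1,\dots,S_k\sim\pi$ be independent, and put $M_i=S\cup S_1\cup\dots\cup S_{i-1}$. Given $S\cap C\subseteq Z$, the set $Z$ contains all the sets $S_i\cap C$ with probability $\prod_i\delta^{|(S_i\cap C)\setminus M_i|}$. Therefore
\[\E_Z\big[Y_F^k\ \big|\ S\cap C\subseteq Z\big]=\E_{S_1,\dots,S_k}\prod_{i=1}^k\one\{F\subseteq S_i\}\,\delta^{-|S_i\cap M_i\cap C|}\le(2\tau(F))^k.\]
The inequality applies \eqref{eq:overlap} to $S_k,S_{k-1},\dots,S_1$ in turn. By Markov's inequality, $F$ is heavy with conditional probability at most $(2/4^{|F|})^k\le n^{-|F|}$. Summing over the nonempty $F\subseteq S$ in \eqref{eq:plant} yields
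\[\E_Z R\le(1+1/n)^d-1\le 2d/n.\]
So $R\le1/4$ except with probability $8d/n$.

\emph{Conclusion.} With probability at least $1-n^{-1/4}$, both $Y_\emptyset\ge3/4$ and $R\le1/4$. Let $X'$ consist of the sets $S\in X$ that have $\rho(S)>0$ and contain no heavy set. Then $w'(X')=(Y_\emptyset-R)\,w(X)\ge w(X)/2$.

Let $\pi'$ be the distribution on $X'$ given by $w'$, and let $F$ be nonempty with $\pi'[F]>0$. Then $F$ is not heavy and $F\cap C\subseteq Z$. Consequently
\[\pi'[F]\le2Y_F\le2\cdot4^{|F|}\tau(F)\le(8q)^{|F|}w'(F).\qedhere\]
\end{proof}

\subsection{The Adversary}

The adversary keeps a staircase. Every discarded row has one fixed neighbourhood, which agrees with all the bits it has sent. Every other row $u$ has a set $A_u$ of \textbf{exposed} columns, a weight function $w_u$, and a family $X_u$ of sets of size $d-|A_u|$ that are disjoint from $A_u$.

For a block of size $n/2^j$ put $q_j=8^jn^{-1/2}$. Since $j\le L$, we have $n^{-1/2}\le q_j\le n^{-0.497}$. The following invariants hold for every undiscarded row $u$ in a block of size $n/2^j$.

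\begin{enumerate}
\item[(B1)] For every $S\in X_u$, the neighbourhood $A_u\cup S$ agrees with all the bits sent by $u$.
\item[(B2)] $w_u=1$ on the columns of the block of $u$, and $\sum_v w_u(v)\le n+jn^{3/4}$.
\item[(B3)] A column in a later block that is in $A_u$, or has positive weight under $w_u$, is discarded.
\item[(B4)] $X_u$ is $q_j$-spread with respect to $w_u$.
\end{enumerate}

An internal pair $(u,v)$ is \textbf{pending} if $u$ is undiscarded and $v\in A_u$. Between any two bits we also maintain:

\begin{enumerate}
\item[(B5)] Every active block $B$ has fewer than $s(B)/20$ pending pairs.
\end{enumerate}

Write $\Delta_u=\Delta(X_u,w_u)$. When a row is discarded, we freeze $\Delta_u$ at its last value. By \eqref{eq:support} and (B2), always
\[\Delta_u\ge-d\log(1+Ln^{-1/4})\ge-1.\]
Initially $A_u=\emptyset$, all weights are $1$, and $X_u$ consists of all $d$-element sets. Then $\pi[F]\le(d/n)^{|F|}$, so the invariants hold. Also $\Delta_u\le1$, since $\binom nd\ge\frac12 n^d/d!$.

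\begin{lemma}\label{lem:split}
Assume (B1)--(B4), and let $B$ be an active block of size $s$ with at most $s/10$ pending pairs. The adversary can split $B$, discarding at most $2\delta s$ vertices and preserving (B1)--(B4), so that $B'$ and $B''$ have no pending pairs. Each row of $B$ has its potential increased by at most $1$, and the other potentials are unchanged. The adversary can instead make a lopsided split that preserves (B1) and (B3).
\end{lemma}
\begin{proof}
Split $B$ along its pending pairs, and let $C$ be the set of columns of $B''$. An undiscarded row $u$ of $B'$ had no pending pair, so $A_u\cap C=\emptyset$. Also $w_u=1$ on $C$.

Apply Lemma \ref{lem:thin} to all these rows, with one common random set $Z\subseteq C$. By Markov's inequality, with probability at least $1/2$ the lemma fails for at most $\delta s$ of them. By Chebyshev's inequality, with probability $1-o(1)$,
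\[|Z|\le\delta(|C|+n^{3/4})\le\delta s.\]
Fix a set $Z$ with both properties. Discard $Z$. Discard also the rows for which the lemma fails, giving each of them any neighbourhood allowed by (B1). For the other undiscarded rows of $B'$, replace $(X_u,w_u)$ by the pair $(X',w')$ of the lemma. The rows of $B''$ are left unchanged.

Families only shrink, so (B1) holds. The total weight of a row grows by at most $|Z|/\delta-|C|\le n^{3/4}$, which gives (B2). For the rows of $B'$, the only columns of $C$ with positive weight are those of $Z$, which gives (B3). Invariant (B4) holds because $q_{j+1}=8q_j$. The bound $w'(X')\ge w(X)/2$ gives the claim about the potentials. All the pending pairs of $B$ have become backward, and no column was exposed. The same steps apply to a lopsided split.
\end{proof}

The adversary treats each bit of the protocol as follows. A discarded row sends the bit determined by its fixed neighbourhood. For any other row $u$:

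\begin{enumerate}
\item Choose a value of the bit that is produced by at least half of the weight of $X_u$, and keep only those members of $X_u$. This raises $\Delta_u$ by at most $1$.
\item Apply Lemma \ref{lem:restore} with $q=q_j$. Add the set $F$ to $A_u$, and replace the family by $X_F$. This restores (B4), and lowers $\Delta_u$ by at least $\frac13\log n$ per newly exposed column.
\item If the block $B$ of $u$ is active and now has at least $s(B)/20$ pending pairs, split it by Lemma \ref{lem:split}.
\end{enumerate}

Step 2 exposes only columns of positive weight, so it preserves (B3). It creates at most $d$ pending pairs, all in $B$. Hence in Step 3 there are at most $s(B)/20+d\le s(B)/10$ pending pairs, as Lemma \ref{lem:split} requires. After that step, (B5) holds again.

\subsection{Completing the Proof of Theorem 2}

\begin{proposition}\label{prop:cc}
Under \eqref{eq:range}, every protocol solving $GAP_{n,t}$ has cost at least $nL\log n/100$.
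\end{proposition}
\begin{proof}
Suppose that the cost $T$ is smaller, and run the adversary until a leaf is reached. Let $\varphi$ be the total number of exposures, over all rows. The block of a given row is split at most $L$ times, so
\begin{equation}\label{eq:budget}
\sum_u(\Delta_u+1)+\frac{\varphi\log n}{3}\ \le\ 2n+T+nL\ \le\ \frac{nL\log n}{80}.
\end{equation}
All terms on the left are nonnegative. In particular $\varphi<nL/20$.

Give every undiscarded row any neighbourhood allowed by (B1). These choices can be made independently, and every graph obtained in this way reaches the same leaf. We find two such graphs.

\emph{A graph of large deficiency.} Each split of a block of size $s$ turned at least $s/20$ pending pairs into backward pairs, and a backward pair never becomes pending again. So the sizes of the split blocks add up to less than $nL$. By Fact \ref{fact:levels}, an active block remains. By (B5), we may apply the lopsided case of Lemma \ref{lem:split} to it. Then choose any allowed neighbourhoods. By (B3) the resulting graph $G_0$ respects the staircase, so $\df(G_0)\ge2t$ by Lemma \ref{lem:hall}.

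\emph{A graph of small deficiency.} Return to the state before the lopsided split. Call a row $u$ \emph{good} if it is undiscarded, $|A_u|\le d/2$, and $\Delta_u\le n^{1/50}$. By Fact \ref{fact:levels} and \eqref{eq:budget}, the number of other rows is at most
\[t/2+n^{0.9}\log n+n^{0.98}\log^2n.\]

We claim that for a good row $u$, fewer than $n^{0.95}$ columns of its block are absent from all members of $X_u$. Otherwise, by (B2), the columns that do occur have total weight at most
\[n+Ln^{3/4}-n^{0.95}\le n(1-\tfrac12n^{-0.05}).\]
Then \eqref{eq:support} would give $\Delta_u\ge\frac d2\cdot\frac12n^{-0.05}>n^{1/50}$, a contradiction.

In each block, process the good rows one at a time. As long as at least $n^{0.95}$ columns of the block are unmatched, the claim lets us match the next row $u$ to an unmatched column that occurs in some $S\in X_u$. We then give $u$ the neighbourhood $A_u\cup S$. This leaves at most $n^{0.95}$ good rows of the block unmatched, and there are at most $n^{0.001}$ blocks. Give all unmatched rows arbitrary allowed neighbourhoods. The resulting graph $G_1$ satisfies
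\[\df(G_1)\le t/2+n^{0.9}\log n+n^{0.98}\log^2n+n^{0.951}\le t.\]
The leaf errs on $G_0$ or on $G_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cc}]
For $BPM_m$, choose a power of two $n$ with $m/4<n\le m/2$, and let $t=\lceil n^{0.999}\rceil$. Apply Lemma \ref{lem:pad} and Proposition \ref{prop:cc}.
\end{proof}

\subsection{Corollaries of Theorem 2}

The real tensor rank of $BPM_n$ is the least number of terms needed to write it as a sum of products $\prod_u g_u(N_G(u))$, with real-valued functions $g_u$.

\begin{corollary}
With one player per row, the deterministic communication complexity of $BPM_n$ is $\Omega(\log n)$ times the logarithm of its real tensor rank.
\end{corollary}
\begin{proof}
We have $BPM_n(x)=1-BPM_n^\star(\one-x)$. Each monomial of $BPM_n^\star$, evaluated at $\one-x$, is a product of functions of single rows. By the monomial count of \cite{BN}, the rank is at most $(n+2)^{2n+2}$. Now apply Theorem \ref{thm:cc}.
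\end{proof}

A \textbf{demand query} \cite{Nis} names a row and an ordering of the columns. It returns the first neighbour of that row in the ordering, or reports that there is none.

\begin{corollary}
Every deterministic algorithm for $BPM_n$ makes $\Omega(n\log n)$ demand queries on some input.
\end{corollary}
\begin{proof}
The named row can write the answer using $\lceil\log(n+1)\rceil$ bits.
\end{proof}

\subsection{Do Two Players Suffice?}\label{sec:two}

The thinning lemma relies on each player holding few edges. A player who holds half of the rows can announce that these rows cover every column, and then their edges cannot be moved onto a few discarded columns. Such a player can also describe the endpoints of $\Omega(n)$ disjoint edges in $O(n)$ bits, without saying which row is matched to which column. Our adversary therefore says nothing new about two players.

Theorem \ref{thm:or} does show that a two-party protocol with $o(n\log^2n)$ bits, if there is one, cannot be obtained by simulating a deterministic $OR$ tree query by query. Whether such a protocol exists remains open. So does the question of whether randomized $OR$ trees can achieve $O(n\log n)$ queries.

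\begin{thebibliography}{BBEMN22}
\small

\bibitem[ACK21]{ACK} S. Assadi, D. Chakrabarty and S. Khanna. Graph connectivity and single element recovery via linear and OR queries. ESA 2021.

\bibitem[ALWZ21]{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang. Improved bounds for the sunflower lemma. \emph{Annals of Mathematics} 194, 2021.

\bibitem[BBEMN22]{BBEMN} J. Blikstad, J. van den Brand, Y. Efron, S. Mukhopadhyay and D. Nanongkai. Nearly optimal communication and query complexity of bipartite matching. FOCS 2022. arXiv:2208.02526.

\bibitem[BN21]{BN} G. Beniamini and N. Nisan. Bipartite perfect matching as a real polynomial. STOC 2021. arXiv:2001.07642.

\bibitem[CGJS22]{CGJS} D. Chakrabarty, A. Graur, H. Jiang and A. Sidford. Improved lower bounds for submodular function minimization. FOCS 2022.

\bibitem[CJSY26]{CJSY} Y. Cheng, T. Jiang, P. Sawettamalya and H. Yu. On the communication complexity of maximum matching and negative-weight shortest paths. arXiv:2607.05751, 2026.

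\bibitem[DNO19]{DNO} S. Dobzinski, N. Nisan and S. Oren. Economic efficiency requires interaction. \emph{Games and Economic Behavior} 118, 2019.

\bibitem[FKNP21]{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park. Thresholds versus fractional expectation-thresholds. \emph{Annals of Mathematics} 194, 2021.

\bibitem[GLMWZ16]{GLMWZ} M. G\"o\"os, S. Lovett, R. Meka, T. Watson and D. Zuckerman. Rectangles are nonnegative juntas. \emph{SIAM Journal on Computing} 45, 2016.

\bibitem[GPW17]{GPW} M. G\"o\"os, T. Pitassi and T. Watson. Query-to-communication lifting for BPP. FOCS 2017.

\bibitem[Gr\"u60]{Gru} B. Gr\"unbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific Journal of Mathematics} 10, 1960.

\bibitem[HMT88]{HMT} A. Hajnal, W. Maass and G. Tur\'an. On the communication complexity of graph properties. STOC 1988.

\bibitem[LMMPZ22]{LMMPZ} S. Lovett, R. Meka, I. Mertz, T. Pitassi and J. Zhang. Lifting with sunflowers. ITCS 2022.

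\bibitem[MMS26]{MMS} S. Mehra, S. Mukhopadhyay and V. Shah. Bipartite matching with few rounds of demand queries. arXiv:2610.18777, 2026.

\bibitem[MNSZ22]{MNSZ} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik. A second moment proof of the spread lemma. Preprint, 2022.

\bibitem[Nis21]{Nis} N. Nisan. The demand query model for bipartite matching. SODA 2021.

\bibitem[RM99]{RM} R. Raz and P. McKenzie. Separation of the monotone NC hierarchy. \emph{Combinatorica} 19, 1999.

\end{thebibliography}

\end{document}
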